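\documentclass[11pt,reqno]{amsart}
\usepackage{geometry, amssymb, mathrsfs, mathtools, enumitem, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Instability of Steady Wind Waves]{Generic Instability of Steady Capillary-Gravity Waves of Arbitrary Amplitude in the Presence of Wind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of steady periodic waves in an air-water system with surface tension and no stagnation in the air. For a generic increasing and concave Bernoulli function, we prove that every symmetric non-laminar wave, whatever its amplitude, has infinitely many exponentially growing modes with the period of the wave. For convex Bernoulli functions there is no such high-frequency instability. The result includes rotational capillary-gravity waves in a single fluid, and it shows that every nondegenerate irrotational wave is a smooth limit of unstable waves. The main step excludes high-frequency embedded eigenvalues by treating the Euler equations as a control system in which the stream function is the time.
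\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steady wind-driven waves}
Let $\T=\mathbb R/2\pi\mathbb Z$, and consider two inviscid incompressible fluids in a periodic channel, seen from a frame that moves with a wave. The air and the water occupy
\[
\Omega_1=\{\eta(x)<y<\ell+\langle\eta\rangle\},\qquad \Omega_2=\{0<y<\eta(x)\},\qquad x\in\T,
\]
where $\langle\eta\rangle$ is the mean of $\eta$. On the interface $\Gamma=\{y=\eta(x)\}$ we write $s$ for arclength, $\nu$ for the upward unit normal, and $\kappa=\eta_{xx}(1+\eta_x^2)^{-3/2}$.

We choose units in which the air has density $1$ and volume flux $1$. Its velocity is $\bu=(\psi_y,-\psi_x)$, with $\psi=0$ on $\Gamma$ and $\psi=1$ on the lid, and we assume that $\psi_y>0$ in $\overline{\Omega_1}$. If $P_1$ is the air pressure, the steady Euler equations say that
\[
\tfrac12|\bu|^2+P_1+gy=B(\psi),\qquad \Delta\psi=B'(\psi)
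\]
for a \emph{Bernoulli function} $B$ on $[0,1]$. The water has density $\rho$ and pressure $P_2$. It is irrotational and has a prescribed flux of either sign, so its tangential velocity $q_2$ on $\Gamma$ is determined by $\eta$. Throughout, this flux, the surface tension $\sigma>0$, and the constants $\rho\ge0$, $g\in\mathbb R$, $\ell>0$ are fixed and arbitrary.

Write the streamline $\{\psi=p\}$ as $y=h(x,p)$, and put
\[
U:=\frac1{h_p},\qquad S:=h_x,\qquad q^2:=(1+S^2)U^2=|\bu|^2,\qquad \Pi:=B(p)-\tfrac12q^2 .
\]
On $R:=\T\times(0,1)$ the problem becomes the \emph{height equation}
\begin{equation}\label{height}
\begin{dcases}
\Pi_p+(US)_x=0&\text{in }R,\\
\Pi+(\rho-1)g\eta+\tfrac12\rho q_2^2=\sigma\kappa&\text{on }p=0,\\
h=\ell+\langle\eta\rangle&\text{on }p=1,
\end{dcases}
\end{equation}
where $\eta=h(\cdot,0)$. Up to normalization this is the transmission--Wentzell problem of Le \cite{Le}, with $B'$ as the vorticity function and $B(0)$ as the Bernoulli constant.

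By a \emph{wave} we mean a solution $h\in C^{2,1/2}(\overline R)$ of \eqref{height} that is even in $x$ and has $h_p>0$ and $\eta>0$. It is \emph{laminar} if $h_x\equiv0$, and \emph{nondegenerate} if the linearization of \eqref{height} with respect to $h$ is invertible on even functions. An air particle crosses one period in the time
\[
T(p):=\int_\T h_p(x,p)\dd x .
\]
We call the wave \emph{sheared} if $T'\neq0$ on $[0,1]$. This is automatic when $B'>0$; see Lemma \ref{shear}.

For a laminar flow with relative wind $U(y)$ we have $B'=U_y$ and $B''=U_{yy}/U$. Thus $B'>0>B''$ describes a relative wind that increases with height and is concave, as the logarithmic profile is. Taking $\rho=0$ and $g<0$ and turning the picture upside down, we obtain the classical problem of rotational capillary-gravity waves in one fluid. There the same signs describe a wave that outruns a convex wind-drift current decaying with depth.

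\subsection{The stability problem}
We consider perturbations that are $2\pi$-periodic in $x$, not necessarily even, and proportional to $e^{-izt}$. With $q_1:=q|_\Gamma$, set
\[
D:=\bu\cdot\nabla-iz,\qquad D_j:=q_j\partial_s-iz,\qquad D_j^\dagger:=-\partial_s(q_j\,\cdot\,)+iz\qquad(j=1,2).
\]
Let the air particles be displaced by $(\zeta_y,-\zeta_x)$ and the interface by $-\xi_s\nu$. As we recall in Section \ref{sec:lin}, the linearized Euler equations are then
\begin{equation}\label{lin}
\begin{dcases}
\Delta(D\zeta)-B''(\psi)\,\bu\cdot\nabla\zeta=0&\text{in }\Omega_1,\\
D\zeta=0&\text{on the lid},\\
D\zeta-D_1\xi=0&\text{on }\Gamma,\\
A_z\xi+D_1^\dagger\partial_\nu(D\zeta)=0&\text{on }\Gamma,
\end{dcases}
\end{equation}
where
\[
A_z:=\sigma\partial_s^4-\partial_s\mathfrak t\,\partial_s+B'(0)\partial_sD_1-\rho D_2^\dagger N_2D_2,\qquad
\mathfrak t:=\partial_\nu(P_1-P_2)-\sigma\kappa^2 .
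\]
Here $N_2f=\partial_\nu F|_\Gamma$, where $F$ is the harmonic extension of $f$ to $\Omega_2$ that is constant on the bed and satisfies $\int_\Gamma\partial_\nu F\dd s=0$. We call $z$ an \emph{unstable eigenvalue} if $\im z>0$ and \eqref{lin} has a nonzero solution $(\zeta,\xi)\in H^5(\Omega_1)\times H^6(\Gamma)$.

Our main result is the following.

\begin{thm}[Generic instability]\label{main}
Let $10\le k\le\infty$. There is a dense $G_\delta$ subset $\mathscr G$ of $\{B\in C^k([0,1]):B''<0\}$ such that, for $B\in\mathscr G$, every sheared non-laminar wave has a sequence of unstable eigenvalues $z_j$ with $\re z_j\to\infty$. In particular, if $B\in\mathscr G$ and $B'>0$, then every non-laminar wave has infinitely many unstable eigenvalues.
\end{thm}

Nothing is assumed about the size of the amplitude, the vorticity, the density ratio or the surface tension. No laminar flow is assumed to be unstable, and the wave need not lie on a bifurcation curve. The sign of $B''$, on the other hand, is essential.

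\begin{thm}[The opposite sign]\label{convex}
If $B\in C^{10}([0,1])$ and $B''\ge0$, then the unstable eigenvalues of any sheared wave form a bounded set.
\end{thm}

Constant Bernoulli functions lie in the closure of the class $B'>0>B''$, which has the following consequence.

\begin{cor}[Structural instability of irrotational waves]\label{irrot}
Every nondegenerate non-laminar wave with constant $B$ is a $C^\infty$ limit of waves that have infinitely many unstable eigenvalues.
\end{cor}

These are statements about the linearized equations. We do not prove nonlinear instability, and we obtain no lower bound for the growth rates $\im z_j$, which we expect to decay rapidly. We also do not know whether the exceptional set of Bernoulli functions in Theorem \ref{main} is empty.

\subsection{History of the problem}
Miles \cite{Miles} explained the generation of waves by a resonance at a \emph{critical layer}, where the speed of a concave wind equals that of a surface wave. B\"uhler, Shatah, Walsh, and Zeng \cite{BSWZ} proved his criterion for laminar flows. The spectrum at monotone laminar flows with surface tension was described by Liu and Zeng \cite{LiuZeng} for one fluid and by Liu \cite{Liu} for two. Short capillary waves are faster than the flow, so on a laminar state they have no critical layer.

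Steady waves under a rotational wind were constructed by B\"uhler, Shatah, and Walsh \cite{BSW} without surface tension and by Le \cite{Le} with it. For one fluid, see Wahl\'en \cite{Wahlen} for small amplitude, and Walsh \cite{Walsh} and Wahl\'en and Weber \cite{WW} for global bifurcation. Le proposed the stability of his waves as a way to carry Miles's theory over to non-laminar states, and this is the question that we address.

Most rigorous instability results for periodic water waves concern small amplitude and zero or constant vorticity. They treat modulational instability or collisions of discrete eigenvalues; see \cite{BM,NS,BCMV,HHY}, and \cite{HY,SW} for surface tension. Two recent papers reach large amplitude for gravity waves. Rodrigues, Sun, and Yang \cite{RSY} prove generic spectral instability of irrotational Stokes waves, through high-frequency crossings in the Floquet spectrum. Cadiot and Haziot \cite{CH} give a computer-assisted proof of instability, mostly co-periodic, along one branch with constant vorticity. For general vorticity, Constantin and Strauss \cite{CS} studied formal and linear stability, and Hur and Lin \cite{HL} showed that small gravity waves inherit the instability of an unstable shear flow. We know of no earlier theorem that gives two-dimensional instability at arbitrary amplitude for a general class of vorticity functions.

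The mechanism behind Theorem \ref{main} is as follows. A ripple of wavenumber $j$ has a frequency $z$ of order $j^{3/2}$. On a non-laminar wave it acquires harmonics of other wavenumbers $m$, and such a harmonic has a critical layer where $zT(p)=2\pi m$. The ripple has positive energy. When $B''<0$, the sign opposite to that of Arnold's first stability theorem \cite{Arnold}, each of these layers can only feed it. In weakly nonlinear theory resonances of this kind are known as induced scattering \cite{FS}. The difficulty is to show that the coupling to the critical layers does not vanish, since it is expected to be exponentially small and there is no small parameter in which to expand it.

\subsection{Plan of the article}
In Section \ref{sec:spec} we show that ripples produce infinitely many eigenvalues in the closed upper half-plane, and we prove Theorem \ref{convex}. We use Lagrangian displacements as in Frieman and Rotenberg \cite{FR}, and we eliminate the vorticity by integrating along streamlines as in Lin \cite{Lin}.

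In Section \ref{sec:gen} we show that, for generic $B$, no large eigenvalue is real. This is analogous to the generic absence of embedded eigenvalues for Schr\"odinger operators \cite{AHS}, except that we can vary only a function of one variable, and the wave varies with it. We regard $p$ as time and $B(p)$ as a control. A real eigenvalue that survives all perturbations of $B$ yields an identity of Pontryagin type. For a generic control this identity passes to all Lie brackets, an idea that we take from control theory \cite{Sontag,Coron}. At the lid the brackets generate the heat flow and the translations, and this forces certain adjoint solutions to vanish. We then reach a contradiction because there are about $z$ critical layers but only $O(z^{2/3})$ ripples of frequency below $z$. The general theorems that we quote are stated in the Appendix.

\section{Spectral theory}\label{sec:spec}

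Until Section \ref{sec:proof}, $k\ge10$ is finite and $B\in C^k$. Constants may depend on the wave, but not on $z$.

\subsection{The steady flow}
The linearization of the first equation in \eqref{height} with respect to $h$ is the symmetric uniformly elliptic operator
\[
\mathcal Sw:=\partial_p\big(q^2Uw_p-SU^2w_x\big)+\partial_x\big(Uw_x-SU^2w_p\big).
\]

\begin{lemma}[regularity]\label{reg}
Every wave belongs to $C^{k+1}([0,1];C^\infty(\T))$. The function $\Pi_0:=\Pi(\cdot,1)$ is real analytic and has the same periods as $h$.
\end{lemma}

\begin{proof}
The condition on $p=0$ gives $\eta\in C^{3,1/2}$. Difference quotients and the Schauder estimate for the Dirichlet problem then give $h_x\in C^{2,1/2}$. By iteration all $\partial_x^jh$ lie in $C^{2,1/2}$, and solving the equation for $h_{pp}$ gives the regularity in $p$.

Analyticity along streamlines is due to Constantin and Escher \cite{CE}; here is a short proof of the case we need. The function $h(x+tp,p)$ solves a Dirichlet problem that depends analytically on $t$, with boundary data independent of $t$. The linearization at $t=0$ is $\mathcal S$, which is invertible. By the analytic implicit function theorem, $h_p(x+t,1)$ is analytic in $t$.

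If $\Pi_0$ has period $L$, then $h(\cdot+L,\cdot)-h$ solves a linear elliptic equation with Lipschitz coefficients and has zero Cauchy data on the lid. It vanishes by unique continuation.
\end{proof}

For irrotational flow the next lemma expresses the classical monotonicity of the Stokes drift \cite{Ursell}.

\begin{lemma}[shear]\label{shear}
If $B'>0$, then every wave has $T'<0$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $\vartheta=\arctan S$, and use $s,\nu$ on every streamline. The Euler equations give $\Pi_\nu=-q^2\vartheta_s$, $\Pi_s=q^2\vartheta_\nu$, and $q_\nu=B'+q\vartheta_s$. Differentiating $T=\int q^{-1}\dd s$, we find
\[
T'(p)=-B'(p)\int_{\{\psi=p\}}q^{-3}\dd s-\int_\T\frac{\vartheta_x}{B(p)-\Pi}\dd x .
\]
For any smooth nondecreasing $G:\mathbb R\to\mathbb R$,
\[
\frac{\mathrm d}{\mathrm dp}\int_\T G(\Pi)\vartheta_x\dd x=\int_\T G'(\Pi)(\Pi_p\vartheta_x-\Pi_x\vartheta_p)\dd x
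=-\int_\T G'(\Pi)\,q^2|\nabla\vartheta|^2h_p\dd x\le0 .
\]
Since $\vartheta=0$ on the lid, $\int_\T G(\Pi)\vartheta_x\dd x\ge0$ for every $p$. Given $p$, choose $G$ equal to $(B(p)-\cdot)^{-1}$ on the range of $\Pi(\cdot,p)$.
\end{proof}

\subsection{Linearized problem}\label{sec:lin}
Let us check that a solution of \eqref{lin} with $z\ne0$ solves the linearized Euler equations. Perturb the stream function by $\phi_1=D\zeta$ in the air, and in the water by the harmonic extension $\phi_2$ of $D_2\xi$ that defines $N_2$. Applying $D$ to the first equation of \eqref{lin} gives the linearized vorticity equation $D\Delta\phi_1=B''\bu\cdot\nabla\phi_1$. For the normal displacement $-\xi_s$, the kinematic conditions are $\partial_s\phi_j=\partial_sD_j\xi$, and they hold. Integrating the last equation over $\Gamma$ shows that $\phi_1$ has zero circulation, so both pressure perturbations $P_j'$ are periodic. The tangential momentum equations on $\Gamma$ give
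\[
\partial_sP_1'=D_1^\dagger\partial_\nu\phi_1+B'(0)\partial_s\phi_1,\qquad \partial_sP_2'=\rho D_2^\dagger\partial_\nu\phi_2 .
\]
Hence the last equation of \eqref{lin} is the derivative of $P_1'-P_2'-\mathfrak t\xi_s+\sigma\xi_{sss}=0$, which is the linearization of $P_1-P_2=\sigma\kappa$.

For the rest of this section we fix a sheared wave. Put
\[
\tau:=\int_0^x\frac{\mathrm dx'}{U},\qquad \omega:=\frac{2\pi}T,\qquad\theta:=\omega\tau,
\]
so that $D=U\partial_x-iz=\omega\partial_\theta-iz$ along streamlines and $\mathrm dx\dd y=\mathrm d\tau\dd p$. We expand $\phi=\sum_m\phi_m(p)e^{im\theta}$, and from now on subscripts $m$ and $j$ on $\phi,\zeta,\xi$ denote these Fourier coefficients. For real $z>0$ we call $p_m\in[0,1]$ a \emph{critical layer} if $m\omega(p_m)=z$. There are finitely many.

Let $H$ denote harmonic extension from $\Gamma$ to $\Omega_1$ with zero values on the lid, and let $N_1=-\partial_\nu H$. We write $\|\cdot\|_r$ for the norm of $H^r(\Gamma)$. On $\HH:=H^2(\Gamma)\times H^1_0(\Omega_1)$ we use the norms
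\[
\|\bx\|_{(z)}^2:=\|\xi\|_2^2+|z|^2\|\xi\|_{1/2}^2+\|\nabla f\|_{L^2}^2,\qquad\bx=(\xi,f),\quad |z|\ge1 .
\]
By interpolation,
\begin{equation}\label{interp}
\|\xi\|_1\lesssim|z|^{-2/3}\|\bx\|_{(z)} .
\end{equation}
To $\bx$ and $\bx^*=(\xi^*,f^*)$ we associate the stream functions $\phi=HD_1\xi+f$ and $\phi^*=H(q_1\partial_s-i\bar z)\xi^*+f^*$. For $\im z>0$ define
\begin{align*}
a_z(\bx,\bx^*)&:=\langle A_z\xi,\xi^*\rangle-\int_{\Omega_1}\nabla\phi\cdot\nabla\overline{\phi^*}-\mathfrak k_z(\bx,\bx^*),\\
\mathfrak k_z(\bx,\bx^*)&:=\int_{\Omega_1}B''\,(\bu\cdot\nabla D^{-1}\phi)\,\overline{\phi^*}
=2\pi\sum_{m\ne0}\int_0^1\frac{B''\phi_m\overline{\phi^*_m}}{\omega-z/m}\dd p .
\end{align*}
These forms are holomorphic in $z$, and we identify them with operators on $\HH$. By Green's formula, $a_z(\bx,\cdot)=0$ is the weak form of \eqref{lin} with $\zeta=D^{-1}\phi$.

\begin{lemma}[limiting absorption]\label{lap}
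The form $\mathfrak k_z$ extends norm-continuously to $\{\im z\ge0,\ |z|\ge1\}$, and
\[
|\mathfrak k_z(\bx,\bx^*)|\lesssim|z|^{-1}\|\bx\|_{(z)}\|\bx^*\|_{(z)} .
\]
For real $z\ge1$, with $e_m(\bx):=\phi_m(p_m)$,
\begin{equation}\label{plemelj}
a_z(\bx,\bx^*)-\overline{a_z(\bx^*,\bx)}=-4\pi^2i\sum_{0<p_m<1}\frac{B''(p_m)}{|\omega'(p_m)|}\,e_m(\bx)\overline{e_m(\bx^*)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $[\phi]_m^2=\|\phi_m'\|_{L^2}^2+m^2\|\phi_m\|_{L^2}^2$. Then $\sum[\phi]_m^2\lesssim\|\bx\|_{(z)}^2$ and $\|\phi_m\|_{L^\infty}\lesssim|m|^{-1/2}[\phi]_m$. Write $E_m=[\phi]_m[\phi^*]_m$. Call $m$ \emph{near-critical} if $z/m$ is within $\frac12\min\omega$ of $\omega([0,1])$; then $|m|$ is comparable to $|z|$. For all other $m$ we have $|m\omega-z|\gtrsim|m|+|z|$, and the $m$th term is $O(E_m/|z|)$.

For near-critical $m$, substitute $t=\omega(p)$. The term becomes a Cauchy integral $\int G(t)(t-z/m)^{-1}\dd t$ over $\omega([0,1])$, where $G$ vanishes at $\omega(1)$ and
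\[
\|G\|_{L^2}\lesssim|m|^{-3/2}E_m,\qquad\|G'\|_{L^2}\lesssim|m|^{-1/2}E_m,\qquad|G(\omega(0))|\lesssim|m|^{-1}E_m .
\]
Extend $G$ beyond $\omega(0)$ so that it falls linearly to zero over a length $1/|m|$, and by zero elsewhere. The bounds persist. The Cauchy integral of the extension is $O(\|\widehat G\|_{L^1})=O(\|G\|_{L^2}^{1/2}\|G'\|_{L^2}^{1/2})=O(E_m/|m|)$, and it is H\"older continuous up to the real axis with a constant controlled by $\|G\|_{H^1}$. The added piece contributes at most
\[
C|G(\omega(0))|\big(1+\log^+|m\omega(0)-z|^{-1}\big).
\]
Now $G(\omega(0))$ is a constant multiple of $(m\omega(0)-z)^2\xi_m\overline{\xi^*_m}$. So this contribution is continuous in $z$, and its logarithmic part is $O(|\xi_m||\xi_m^*|)$. Summing over $m$ proves the bound and the continuity. The first two terms of $a_z$ are Hermitian for real $z$, so \eqref{plemelj} follows from the Plemelj formula.
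\end{proof}

\subsection{Short ripples}
Fix a large constant $c_0$ and write
\[
\mathcal T(z):=A_z-D_1^\dagger N_1D_1+c_0=L_0+zL_1-z^2M .
\]
The three coefficients are symmetric. The operator $L_0$ has order four and is coercive on $H^2$, $L_1$ has order two, and $M=N_1+\rho N_2$ is coercive on $H^{1/2}$. We have
\begin{equation}\label{split}
a_z(\bx,\bx^*)=\langle\mathcal T(z)\xi,\xi^*\rangle-\int_{\Omega_1}\nabla f\cdot\nabla\overline{f^*}+\mathfrak r_z(\bx,\bx^*),
\end{equation}
where $\mathfrak r_z=-c_0\langle\xi,\xi^*\rangle-\mathfrak k_z$ has norm $O(1/|z|)$. Here and below, norms of forms and of their inverses refer to $\|\cdot\|_{(z)}$.

By \eqref{interp}, $\mathcal E(z):=L_0+zL_1+|z|^2M$ is uniformly coercive for large $|z|$. Since $\mathcal T(z)-\mathcal E(z)$ is compact, $a_z$ is Fredholm of index zero when $\im z\ge0$ and $|z|$ is large. The same holds for all $z$ with $\im z>0$, because $\mathfrak k_z$ is then compact.

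\begin{lemma}[free ripples]\label{pencil}
The set $\Lambda$ on which $\mathcal T$ is not invertible is real, infinite, and symmetric about $0$, and $\#(\Lambda\cap[-\lambda,\lambda])\lesssim\lambda^{2/3}$. For large $|z|$,
\[
\|\mathcal T(z)^{-1}\|\lesssim1+|z|/\dist(z,\Lambda).
\]
\end{lemma}

\begin{proof}
Give $H^2\times H^{1/2}$ the inner product defined by $L_0\oplus M$. The operator $K(\xi,v)=(L_0^{-1}(Mv-L_1\xi),\xi)$ is self-adjoint and injective. It gains $3/2$ derivatives, so its $j$th singular value is $O(j^{-3/2})$. The equation $(K^{-1}-z)(\xi,v)=(0,F)$ is equivalent to $v=z\xi$ and $\mathcal T(z)\xi=MF$. Hence $\Lambda$ is the spectrum of $K^{-1}$, and
\[
\|(\mathcal T(z)^{-1}MF,0)\|_{(z)}\lesssim\|F\|_{1/2}/\dist(z,\Lambda).
\]
The stated bound follows from $\mathcal T^{-1}=\mathcal E^{-1}+(z^2+|z|^2)\mathcal T^{-1}M\mathcal E^{-1}$. Complex conjugation shows that $\Lambda=-\Lambda$.
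\end{proof}

\begin{prop}\label{count}
If $B''\le0$, then $\ker a_{z_j}\neq\{0\}$ for a sequence with $\im z_j\ge0$ and $\re z_j\to\infty$. If $B''\ge0$, then $a_z$ is invertible whenever $\im z>0$ and $|z|$ is large.
\end{prop}

\begin{proof}
For $0\le t\le1$ and $|\varepsilon|\le1$, let $a_z^{t,\varepsilon}$ be obtained from \eqref{split} by replacing $\mathfrak r_z$ with $t\mathfrak r_z$ and $\mathcal T(z)$ with
\[
\frac z{z-i\varepsilon}\mathcal T(z-i\varepsilon)=z\Big(\frac{L_0}{z-i\varepsilon}+L_1-(z-i\varepsilon)M\Big).
\]
By Lemma \ref{pencil} there is $d\ge2$ such that all these forms are invertible when $\im z\ge0$, $|z|$ is large, and $\dist(z,\Lambda)\ge d$. By the counting bound, there are arbitrarily large real numbers at distance at least $d$ from $\Lambda$. Take two of them, $\lambda_1<\lambda_2$, and let $\mathcal R=[\lambda_1,\lambda_2]+i[0,d]$.

Choose $\varepsilon>0$ in the case $B''\le0$, and $\varepsilon<0$ in the case $B''\ge0$. For $z\in[\lambda_1,\lambda_2]$, formula \eqref{plemelj} gives
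\[
\varepsilon^{-1}\im a_z^{t,\varepsilon}(\bx,\bx)\ge z\langle M\xi,\xi\rangle .
\]
A null vector therefore has $\xi=0$, and then $f=0$ because $\mathfrak r_z$ is small. Thus $a_z^{t,\varepsilon}$ is invertible on all of $\partial\mathcal R$. By Theorem \ref{GS}, the number of its characteristic values in $\mathcal R$ does not depend on $t$. At $t=0$ they are the points of $(\Lambda+i\varepsilon)\cap\mathcal R$.

If $B''\le0$, choose $[\lambda_1,\lambda_2]$ to meet $\Lambda$. Then $a^{1,\varepsilon}_z$ has a characteristic value in $\mathcal R$ for each $\varepsilon\in(0,1]$. Invertibility is an open condition, so $a_z=a_z^{1,0}$ has one as well.

If $B''\ge0$, then $a^{1,\varepsilon}_z$ has no characteristic value in $\mathcal R$ for $\varepsilon<0$. Neither does $a_z$ in the interior of $\mathcal R$, since it would persist by Theorem \ref{GS}. Every large $z$ with $\re z\ge0$ and $\im z>0$ either lies inside such a rectangle or has $\dist(z,\Lambda)\ge d$. The symmetry $z\mapsto-\bar z$ covers $\re z<0$.
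\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
An unstable eigenvalue gives a nonzero element of $\ker a_z$, so the second part of Proposition \ref{count} applies.
\end{proof}

\begin{lemma}[null space]\label{null}
Let $\bx\in\ker a_z$, where either $\im z>0$, or $z\ge1$ and $B''<0$. Then $\phi=D\zeta$ for a solution $(\zeta,\xi)\in H^5\times H^6$ of \eqref{lin}. In the second case $\phi_m(p_m)=0$ at every critical layer, and $a_z(\cdot,\bx)=0$.
\end{lemma}

\begin{proof}
For real $z$, \eqref{plemelj} with $\bx^*=\bx$ gives $e_m(\bx)=0$ at the interior critical layers, and then $a_z(\cdot,\bx)=0$. At $p_m\in\{0,1\}$ the vanishing follows from the boundary values of $\phi$.

In both cases put $\zeta_m=-i\phi_m/(m\omega-z)$. By Hardy's inequality, $\phi\in H^{r+1}$ implies $\zeta,\zeta_\theta\in H^r$ for $0\le r\le5$, and $\Delta\phi=B''\omega\zeta_\theta$. The last equation of \eqref{lin} then gives $\xi\in H^{r+5/2}$, and elliptic regularity gives $\phi\in H^{r+2}$. We iterate from $r=0$.
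\end{proof}

\section{Instability for generic winds}\label{sec:gen}

\subsection{The Euler equations as a control system}
For a pair of functions $Y=(S,\Pi)$ on $\T$ and a number $b>\max\Pi$, define
\[
q^2=2(b-\Pi),\qquad U=q/\sqrt{1+S^2},
\]
and define $\tau,T,\omega,\theta,D$ from $U$ as before. A wave is a trajectory of
\begin{equation}\label{Ysys}
S_p=(1/U)_x,\qquad\Pi_p=-(US)_x
\end{equation}
with the control $b=B(p)$. No derivative of $B$ appears.

The linearized equation can be written in the same way. Fix a real $z>0$. For a function $\zeta(x,p)$ put $n=-\zeta_x$, $\alpha=\zeta_p$, and
\begin{align*}
\mathcal A\zeta&:=-U^{-1}D\big(q^2D\alpha+US\,Dn\big)-iz(US)_x\,n,\\
\mathcal B\zeta&:=-U^{-1}D\big(Dn+US\,D\alpha\big)+iz(US)_x\,\alpha .
\end{align*}
At fixed $(x,p)$, the perturbations of the height and of the two velocity components are $n$, $UD\alpha$, and $Dn+USD\alpha$. Substituting them shows that $-(\mathcal A\zeta\dd x+\mathcal B\zeta\dd p)$ is the perturbation of the acceleration one-form. The curl of the acceleration is the material derivative of the vorticity, and its integral over a closed material curve is the rate of change of the circulation. Hence, on any wave,
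\begin{gather}
(\mathcal A\zeta)_p-(\mathcal B\zeta)_x=-U^{-1}D\big(\Delta(D\zeta)-B''\bu\cdot\nabla\zeta\big),\label{curl}\\
\int_\T\mathcal A\zeta\dd x=iz\int_{\{\psi=p\}}\partial_\nu(D\zeta)\dd s .\label{circ}
\end{gather}

Suppose that $\zeta$ solves the first equation of \eqref{lin} on an interval of $p$ without critical layers, and that $D\zeta$ has zero circulation. Then $\varpi:=\mathcal A\zeta$ has mean zero, and $Z=(n,\varpi)$ solves
\begin{equation}\label{Zsys}
n_p=-\alpha_x,\qquad\varpi_p=(\mathcal B\zeta)_x .
\end{equation}
The right sides are functions of $(Y,Z,b)$, because
\begin{equation}\label{alpha}
\alpha=-D^{-1}\big[q^{-2}(\gamma+US\,Dn)\big],\qquad\gamma:=D^{-1}\big[U(\varpi+iz(US)_xn)\big].
\end{equation}

As $b$ increases from $\max\Pi$ to $\infty$, $T$ decreases from $\infty$ to $0$. So for each integer $j\ge1$ there is exactly one $b_j(Y)$ with $j\omega=z$, and it is analytic in $Y$. The formula
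\begin{equation}\label{Dinv}
(D^{-1}F)(\tau)=\frac1{e^{-izT}-1}\int_\tau^{\tau+T}e^{iz(\tau-\tau')}F(\tau')\dd\tau'
\end{equation}
shows that \eqref{Zsys} is meromorphic in $b$, with poles only at the $b_j$. We define
\begin{equation}\label{Phi}
\Phi_j(Y,Z):=\int_\T e^{-iz\tau}\big(\varpi+iz(US)_xn\big)\dd x\qquad\text{evaluated at }b=b_j(Y).
\end{equation}

Below, a \emph{state} $X$ is a finite list of functions in $C^\infty(\T)$. A function of $X$ is called smooth if it is smooth with respect to some $C^r$ norm. A vector field is called smooth if, for each $r$, it is smooth from some $C^{r'}$ to $C^r$. Vector fields act on functions as derivations. A \emph{word} is a finite, possibly empty, composition of them.

We say that $B\in C^k$ is \emph{rough} if it is not of class $C^{k+1}$ on any interval. Rough functions are residual in $C^k$. Indeed, those for which $B^{(k)}$ has a given Lipschitz bound on a given rational interval form a closed nowhere dense set.

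\begin{lemma}[rough controls]\label{rough}
Let $B$ be rough and let $X'=V_{B(p)}(X)$ on an open interval, where $V_b(X)$ is smooth in $(X,b)$ near the trajectory. If a smooth function $\Theta$ satisfies $\Theta(X(p),B(p))\equiv0$, then so do $\partial_b\Theta$ and $V_b\Theta$. If, in addition, $\Theta$ is meromorphic in $b\in(\max\Pi,\infty)$, then $\Theta(X(p),b)=0$ for all $p$ and $b$.
\end{lemma}

\begin{proof}
The equation shows that $X$ is $C^{k+1}$ in $p$. Hence $\partial_b\Theta$ and $V_b\Theta$ are $C^k$ along the trajectory, and $B'\partial_b\Theta+V_b\Theta=0$ there. Near a point where $\partial_b\Theta\neq0$ we would get $B'\in C^k$, which is excluded. So both terms vanish. By induction all $b$-derivatives of $\Theta$ vanish at $(X(p),B(p))$.
\end{proof}

\begin{lemma}[brackets at the lid]\label{bracket}
Let $V_b$ be the vector field \eqref{Ysys}, \eqref{Zsys}, and put $b=1/(2\varepsilon^2)$. Then $\varepsilon V_b$ is analytic at $\varepsilon=0$, and its value there has the $(S,\Pi,n,\varpi)$ components
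\begin{equation}\label{Vinf}
V_\infty=\big(0,\ -S_x+O(S^2),\ 0,\ -n_{xxx}+O(S^2)\big).
\end{equation}
The bracket $[V_\infty,V_b]$ is tangent to $\{S=0\}$. Write $\varpi=v_x$ with $v$ of mean zero. On $\{S=0\}$ the $(\Pi,v)$ components of the bracket depend only on $(\Pi,v)$, and they equal
\begin{equation}\label{expansion}
\varepsilon^3(\Pi_{xx},v_{xx})+\varepsilon^4(0,2izv_x)+3\varepsilon^5\big(\tfrac12(\Pi^2)_{xx},(\Pi v)_{xx}-z^2v\big)+O(\varepsilon^6).
\end{equation}
\end{lemma}

Here $O(S^i)$ denotes a term that vanishes to order $i$ on the subspace $\{S=0\}$.

\begin{proof}
Both $\varepsilon U$ and, by \eqref{Dinv}, $D^{-1}$ are analytic at $\varepsilon=0$. By \eqref{alpha}, so are $\varepsilon^2\gamma$, $D\alpha$, and $\alpha$, and their values at $\varepsilon=0$ are $O(S)$. It follows that $\alpha_x=U^{-1}(D\alpha+iz\alpha)=O(\varepsilon)$ and $\varepsilon\mathcal B\zeta\to-n_{xx}+O(S^2)$. This proves \eqref{Vinf}.

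On $\{S=0\}$ the field $V_\infty$ has only a $\varpi$ component, while the $S$, $\Pi$, and $\varpi$ components of $V_b$ do not depend on $\varpi$. With $r=1/U$, these three components of $V_\infty V_b-V_bV_\infty$ are therefore $0$, $r_{xx}$, and $-\alpha_{xxxx}$. Moreover $r=\varepsilon+\varepsilon^3\Pi+\frac32\varepsilon^5\Pi^2+O(\varepsilon^7)$, and \eqref{alpha} reduces to
\[
\gamma_x-izr\gamma=v_x,\qquad\alpha_x-izr\alpha=-r^3\gamma .
\]
We solve these in powers of $\varepsilon$, fixing the constants by periodicity. With $\partial_x^{-1}$ the primitive of mean zero,
\begin{align*}
\gamma&=v+iz\varepsilon\,\partial_x^{-1}v+\varepsilon^2(\mathrm{const}-z^2\partial_x^{-2}v)+O(\varepsilon^3),\\
-\alpha_x&=\varepsilon^3v+2iz\varepsilon^4\partial_x^{-1}v+\varepsilon^5(3\Pi v-3z^2\partial_x^{-2}v+\mathrm{const})+O(\varepsilon^6).
\end{align*}
The $v$ component of the bracket is $-\alpha_{xxx}$, which gives \eqref{expansion}.
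\end{proof}

\begin{remark}\label{words}
We will use the last two lemmas together. Let $B$ be rough, and let a trajectory extend continuously to $p=1$. Suppose that $\Theta(X)$ vanishes along it on a sequence of open intervals that accumulate at $p=1$. By Lemma \ref{rough} and induction, so does $V_{b'}\cdots V_{b''}\Theta$ for all large $b',\dots,b''$. These functions then vanish at $X(1)$. Taking Taylor coefficients in the corresponding parameters $\varepsilon$, we see that every word in $V_\infty$ and the coefficients of $[V_\infty,V_b]$, applied to $\Theta$, vanishes at $X(1)$.
\end{remark}

\subsection{A uniqueness lemma on the lid}
On pairs $(\Pi,v)$, with $v$ of mean zero, consider the vector fields
\[
\mathsf H=(\Pi_{xx},0),\quad\mathsf H'=(\Pi_{xx},v_{xx}),\quad\mathsf Q=\big(\tfrac12(\Pi^2)_{xx},(\Pi v)_{xx}\big),\quad\mathsf T=(0,v_x).
\]
A function is \emph{flat} at $(\Pi_0,v_0)$ for a family of fields if every word in these fields, applied to the function, vanishes at that point. On $\{S=0\}$, \eqref{Phi} reduces to $\Phi_j(\Pi,v)=\int_\T e^{-iz\tau}v_x\dd x$.

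\begin{lemma}[flat functions]\label{flat}
Let $\Pi_0$ be real analytic with minimal period $2\pi$, and let $v_0$ be smooth with mean zero. Then $v_0=0$ in each of the following cases.
\begin{enumerate}[label=\alph*)]
\item For some $j\ge1$, $\Phi_j$ is flat at $(\Pi_0,v_0)$ for $\mathsf H,\mathsf Q,\mathsf T$.
\item $\Pi_0$ and $v_0$ are real and even, and $\int_\T\Pi v\dd x$ is flat at $(\Pi_0,v_0)$ for $\mathsf H',\mathsf Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hats denote Fourier coefficients in $x$.

\emph{Step 1: if $FG$ is flat, then $F$ or $G$ is flat.} This is the fact that the shuffle algebra has no zero divisors \cite{Radford}. Suppose that neither is flat. Among the shortest words that do not annihilate $F$ at the base point, let $\mathfrak a$ be the lexicographically last. Choose $\mathfrak b$ in the same way for $G$, and let $\mathfrak w$ be the last interleaving of $\mathfrak a$ and $\mathfrak b$. A nonzero term $(\mathfrak a'F)(\mathfrak b'G)$ in the Leibniz expansion of $\mathfrak w(FG)$ must have words $\mathfrak a'\le\mathfrak a$ and $\mathfrak b'\le\mathfrak b$ of the minimal lengths. A strict inequality would produce an interleaving later than $\mathfrak w$. So $\mathfrak w(FG)$ is a positive multiple of $(\mathfrak aF)(\mathfrak bG)\ne0$.

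\emph{Step 2: the heat flow preserves flatness.} Let $\Theta$ be flat and analytic with respect to some $C^r$ norm. In case b), assume that $\Theta$ depends only on $\Pi$ or equals $\int\Pi v$. Put $\Theta_t(\Pi,v)=\Theta(e^{t\partial_x^2}\Pi,v)$. Each $t$-derivative of $\Theta_t$ at $t=0$ is a multiple of $\mathsf H^i\Theta$ or $(\mathsf H')^i\Theta$, respectively. Hence, for any word $\mathfrak w$, the function $F(t)=(\mathfrak w\Theta_t)(\Pi_0,v_0)$ vanishes to infinite order at $0$.

This function depends analytically on finitely many curves $e^{t\partial_x^2}u$, where each $u$ is a differential polynomial in $\Pi_0$ and so is real analytic. These curves are holomorphic for $\re t>0$, and their $i$th derivatives are bounded by $C^{i+1}(i!)^2$ for $\re t\ge0$. Composition with an analytic map preserves such bounds, so $F$ satisfies them on a small half-disk $\{\re t\ge0,\ |t|\le t_0\}$. Taylor's formula gives $|F(t)|\le C^{i+1}i!\,|t|^i$ for all $i$, that is, $|F(t)|\le Ce^{-c/|t|}$. Thus $\log|F|$ is not integrable on the diameter, and the bounded holomorphic function $F$ vanishes. Since $F$ is real analytic on $(0,\infty)$, $\Theta_t$ is flat for all $t\ge0$.

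\emph{Step 3: $\widehat\Pi(l)$ is not flat for any $l\ne0$.} Let $\Sigma$ consist of $0$ and of all $l$ for which $\widehat\Pi(l)$ is not flat. Then $\Sigma=-\Sigma$, and $\Sigma$ generates $\mathbb Z$ because $\Pi_0$ has minimal period $2\pi$. Suppose that $l_1,l_2\in\Sigma\setminus\{0\}$ and $l=l_1+l_2\notin\Sigma$. Applying $\mathsf Q$ shows that $\widehat{\Pi^2}(l)$ is flat. By Step 2, so is
\[
\sum_i\widehat\Pi(i)\widehat\Pi(l-i)e^{-t(i^2+(l-i)^2)}\qquad\text{for all }t\ge0 .
\]
The exponent determines the pair $\{i,l-i\}$. By uniqueness for Dirichlet series, $\widehat\Pi(l_1)\widehat\Pi(l_2)$ is flat, contrary to Step 1. So $\Sigma$ is a group, and $\Sigma=\mathbb Z$.

\emph{Step 4.} In case a), apply Step 2 to $\Phi_j$ and let $t\to\infty$. For constant $\Pi$ we have $z\tau=jx$, so $\hat v(j)$ is flat. Applying $\mathsf Q$ shows that $\widehat{\Pi v}(j)$ is flat. Compose it with the flow of $\mathsf T$ to get
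\[
\sum_l\widehat\Pi(l)\hat v(j-l)e^{i(j-l)t}.
\]
Any word applied to this function gives, at the base point, a Fourier series in $t$ with exponentially decaying coefficients that vanishes to infinite order at $t=0$. Hence each $\widehat\Pi(l)\hat v(j-l)$ is flat. By Steps 1 and 3 every Fourier coefficient of $v$ is flat, and $v_0=0$.

In case b) we restrict to real even pairs, to which both fields are tangent. By Step 2, $\sum_{l\ge1}\widehat\Pi(l)\hat v(l)e^{-tl^2}$ is flat for all $t\ge0$. So each term is flat, and we conclude in the same way.
\end{proof}

\subsection{Generic Bernoulli functions}

\begin{lemma}[nondegeneracy]\label{nondeg}
For $B$ in a residual subset of $C^k$, every wave of minimal period $2\pi$ is nondegenerate.
\end{lemma}

\begin{proof}
Regard the first two lines of \eqref{height} as a smooth map of $(h,B)\in C^{5,1/2}\times C^k$ into $C^{3,1/2}(\overline R)\times C^{3,1/2}(\T)$. All functions are even, and the third line is imposed as a constraint. By solving the Dirichlet problem for $\mathcal S$, we reduce the $h$-derivative to an operator on $\T$, namely a second-order elliptic operator plus one of first order. So the $h$-derivative is Fredholm of index zero, and the cokernel of the reduced operator consists of smooth functions.

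We claim that the full derivative is onto if $B$ is rough and $h$ is a wave of minimal period $2\pi$. Otherwise, some smooth, real, even $\lambda\neq0$ is orthogonal to the variation $\dot\Pi(\cdot,0)$ whenever $\mathcal S\dot h=-\dot B'$ and $\dot h=0$ on $\partial R$. Let $\mathcal Sw=0$, with $w=\lambda$ on $p=0$ and $w=0$ on $p=1$. Green's formula gives
\[
0=\int_\T\lambda\dot\Pi(\cdot,0)\dd x=-\iint_R\dot B\,w_p\dd x\dd p\qquad\text{for all }\dot B .
\]
Put $v=q^2Uw_p-SU^2w_x$. Then $(w_x,v)$ solves the linearization of \eqref{Ysys}, and
\[
\int_\T\frac{v+SU^2w_x}{q^2U}\dd x=0
\]
for $b=B(p)$. By Lemma \ref{rough} this holds for all $b$. Where $S=w_x=0$, as on the lid, the integral equals $\varepsilon^3\int v+3\varepsilon^5\int\Pi v+O(\varepsilon^7)$.

The state $(Y,w_x,v)$ moves by the tangent lift of \eqref{Ysys}, and lifting commutes with brackets. So, by the $\Pi$ component of \eqref{expansion}, the brackets produce $\mathsf H'$ and $3\mathsf Q$ on $\{S=w_x=0\}$. Remark \ref{words} and Lemma \ref{flat}\,b) give $v(\cdot,1)=0$. Thus $w$ has zero Cauchy data on the lid, so $w=0$ and $\lambda=0$. This proves the claim.

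The solutions at which the full derivative is onto form a Banach manifold, which is separable by Lemma \ref{reg}. Its projection to $C^k$ is Fredholm of index zero. By Theorem \ref{SS} the regular values are residual, and every rough regular value has the required property.
\end{proof}

We now regard $\zeta$ and $\xi$ as functions of $(x,p)$ and $x$, so that they lie in spaces independent of the wave.

\begin{lemma}[persistence]\label{persist}
For $B$ in a residual subset of $C^k$ the following holds. Let $h$ be a wave, let $z$ be real, and let $(\zeta,\xi)\in H^5\times H^6$ solve \eqref{lin}. If $B_t\to B$ as $t\to0$, then for small $t$ there are such solutions $(h_t,z_t,\zeta_t,\xi_t)$ for $B_t$, with $z_t$ real, that converge to $(h,z,\zeta,\xi)$ in $C^{5,1/2}\times\mathbb R\times H^4\times H^5$.
\end{lemma}

\begin{proof}
Let $\mathcal K_N(B)$ be the set of such solutions with $h_p,\eta\ge1/N$ and with $\|h\|_{C^{6,1/2}}$, $|z|$, $\|\zeta\|_{H^5}$, $\|\xi\|_{H^6}$ at most $N$. In the stated topology, $\mathcal K_N$ takes values in a fixed compact metric space and has a closed graph. Apply Theorem \ref{Fort} for each $N$.
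\end{proof}

\subsection{Absence of neutral ripples}
This subsection is devoted to the following result.

\begin{prop}\label{noreal}
Let $B$ be rough, satisfy $B''<0$, and belong to the residual sets of Lemmas \ref{nondeg} and \ref{persist}. Then, for every sheared wave of minimal period $2\pi$, $a_z$ is invertible for all large real $z$.
\end{prop}

Suppose instead that $z>0$ is large and $0\ne\bx\in\ker a_z$. Let $\phi=D\zeta$ be as in Lemma \ref{null}. By that lemma, each $e_m$ vanishes on $\ker a_z$. So for every critical layer $p_m\in(0,1)$ the Fredholm alternative provides a solution $\bx^*$ of
\begin{equation}\label{adj}
a_z(\cdot,\bx^*)=e_m .
\end{equation}
We call it an \emph{adjoint solution with source at $p_m$}. Since $a_z(\cdot,\bx)=0$, we also count $\bx$ as an adjoint solution, with no source. Away from the source,
\begin{equation}\label{adjeq}
\Delta\phi^*=B''\sum_j\frac{j\omega\,\phi_j^*}{j\omega-z+i0}\,e^{ij\theta},
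\end{equation}
and $A_z\xi^*+D_1^\dagger\partial_\nu\phi^*=0$ on $\Gamma$. Fix an interval $J=(p_*,1)$ such that $[p_*,1)$ contains no critical layer, and put $\zeta^*=D^{-1}\phi^*$ on $\T\times J$. The lid itself may be a critical layer.

\begin{lemma}[adjoint solutions]\label{adjoint}
Let $\bx^*$ be an adjoint solution.
\begin{enumerate}[label=\alph*)]
\item The function $\phi^*$ is $H^2$ near $\Gamma$, lies in $C^1(\overline J;C^\infty(\T))$, and has zero circulation for $p\in J$. The pair $Z^*=(-\zeta^*_x,\mathcal A\zeta^*)$ solves \eqref{Zsys} on $J$ and extends continuously to $p=1$ in $C^\infty(\T)$.
\item If $\phi^*_p=0$ on the lid, then $\phi^*=0$ between the lid and the source, or in all of $\Omega_1$ if there is no source.
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $p_j\in\{0,1\}$, then $\phi^*_j(p_j)=0$. By Hardy's inequality, the right side of \eqref{adjeq} is therefore in $L^2$ near both boundaries. As in Lemma \ref{null} we get $\xi^*\in H^{5/2}$ and $\phi^*\in H^2$ there. Near $\overline J$ the right side consists of a bounded Fourier multiplier applied to $\phi^*$ and at most one further Fourier mode. Difference quotients in $\theta$ give $\partial_\theta^i\phi^*\in H^2$ for all $i$, and so $\phi^*\in C^1(\overline J;C^\infty)$. It follows that $\zeta^*$ and $D\zeta^*_p=\phi^*_p-U_p\zeta^*_x$ are continuous on $\overline J$ with values in $C^\infty$, and hence so is $Z^*$.

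To see that the circulation vanishes, test the adjoint equation with a constant $\xi$ and a stream function that depends only on $p$. Only the Dirichlet integral survives. Now \eqref{curl} and \eqref{circ} give \eqref{Zsys}.

b) Extend $\phi^*$ by zero above the lid. Suppose that it vanishes for $p\ge p'$, where $p'>0$ lies above the source. Then, whether or not $p'$ is a critical layer, $\phi^*$ is $H^2$ near $\{p=p'\}$, and just below this streamline
\[
\|\Delta\phi^*(\cdot,p)\|_{L^2(\T)}\le C_z(p'-p)^{-1}\|\phi^*(\cdot,p)\|_{L^2(\T)} .
\]
Apply Theorem \ref{Carl} to $\beta(p)\phi^*$, where $\beta$ equals $1$ near $p'$ and vanishes a little further down. The weight is increasing in $p$, so Hardy's inequality on $\{p<p'\}$ holds with this weight and the usual constant. The singular term is therefore absorbed for large $\lambda$. Letting $\lambda\to\infty$ shows that $\phi^*=0$ near $p'$. The claim follows by connectedness.
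\end{proof}

Write $\mathfrak L(\zeta,\xi)=(r_1,r_2,r_3,r_4)$ for the four left sides in \eqref{lin}. For an adjoint solution put
\[
\mathcal N_{\bx^*}(r):=\int_{\Omega_1}r_1\overline{\phi^*}+\int_{\mathrm{lid}}r_2\,\overline{\phi^*_y}\dd x-\int_\Gamma r_3\,\overline{\partial_\nu\phi^*}\dd s+\int_\Gamma r_4\,\overline{\xi^*}\dd s .
\]
For any $\tilde\zeta\in H^4$, the $m$th Fourier coefficient of $D\tilde\zeta$ vanishes at $p_m$, so $D\tilde\zeta$ does not see the source. Green's formula and the equations for $\bx^*$ therefore give
\begin{equation}\label{coker}
\mathcal N_{\bx^*}\big(\mathfrak L(\tilde\zeta,\tilde\xi)\big)=0\qquad\text{for all }(\tilde\zeta,\tilde\xi)\in H^4\times H^5 .
\end{equation}
We set $[\bx,\bx^*]:=\mathcal N_{\bx^*}(\partial_z\mathfrak L(\zeta,\xi))$.

\begin{lemma}[transversality]\label{krein}
If $z$ is large, then $[\bx,\bx]<0$ and $\phi\not\equiv0$.
\end{lemma}

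\begin{proof}
We have $\partial_z\mathfrak L(\zeta,\xi)=(-i\Delta\zeta,\,-i\zeta,\,-i(\zeta-\xi),\,\partial_zA_z\xi+i\partial_\nu\phi-iD_1^\dagger\partial_\nu\zeta)$. Green's formula, together with $\int_\Gamma\partial_\nu f\,\bar\xi\dd s=-\int_{\Omega_1}\Delta\phi\,\overline{H\xi}$, gives
\begin{equation}\label{kreinid}
[\bx,\bx]=\langle\mathcal T'(z)\xi,\xi\rangle+2\im\int_{\Omega_1}\Delta\phi\,\overline{H\xi}-2\pi\sum_mm\int_0^1B''|\zeta_m|^2\dd p .
\end{equation}
Normalize $\|\bx\|_{(z)}=1$. Testing \eqref{split} with $(0,f)$ and with $(\xi,0)$, and using \eqref{interp}, we find $\|\nabla f\|_{L^2}\lesssim z^{-1}$ and $z\|\xi\|_{1/2}\gtrsim1$. Since $\|\xi\|_{3/2}\lesssim z^{-1/3}$, it follows that $D_1\xi\ne0$, so $\phi\not\equiv0$. Also
\[
\langle\mathcal T'(z)\xi,\xi\rangle=\langle L_1\xi,\xi\rangle-2z\langle M\xi,\xi\rangle\le-c/z .
\]

By \eqref{interp}, $\|HD_1\xi\|_{H^{3/2}}\lesssim\|D_1\xi\|_1\lesssim z^{1/3}$. The projection onto the near-critical modes has norm $O(z^{-1/2})$ from $H^{3/2}$ to $H^1$. Hence the sum of $[\phi]_m^2$ over these modes is $O(z^{-1/3})$.

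For such an $m$, let $p'$ minimize $|m\omega-z|$ on $[0,1]$. Then $|m\omega(p)-z|\ge|m\omega(p')-z|+cz|p-p'|$. Moreover $\phi_m(p')=0$ unless $p'=0$, in which case $\phi_m(0)=i(m\omega(0)-z)\xi_m$. Hardy's inequality gives
\[
\|\zeta_m\|_{L^2}\lesssim z^{-1}[\phi]_m+|\xi_m| .
\]
For all other $m$ we have $\|\zeta_m\|_{L^2}\lesssim z^{-1}\|\phi_m\|_{L^2}$. Consequently
\[
\|\Delta\phi\|_{L^2}^2\lesssim\sum m^2\|\zeta_m\|_{L^2}^2\lesssim z^{-1/3},\qquad\sum|m|\,\|\zeta_m\|_{L^2}^2\lesssim z^{-4/3}.
\]
As $\|H\xi\|_{L^2}\lesssim z^{-1}$, the last two terms of \eqref{kreinid} are $O(z^{-7/6})$.
\end{proof}

The next lemma is the central step.

\begin{lemma}[vanishing]\label{vanish}
Let $\bx^*$ solve \eqref{adj} with $[\bx,\bx^*]=0$. Then $\phi^*=0$ for $p\ge p_m$.
\end{lemma}

\begin{proof}
\emph{Step 1: first variation.} Let $J'\Subset J$ be an open interval, let $\dot B\in C_c^\infty(J')$, and put $B_t=B+t\dot B$. Take $(h_t,z_t,\zeta_t,\xi_t)$ from Lemma \ref{persist}. By nondegeneracy, $h_t$ is $C^1$ in $t$, and its derivative $\dot h$ solves $\mathcal S\dot h=-\dot B'$ with the homogeneous linearized boundary conditions. The operator $\mathfrak L$, from $H^4\times H^5$ to $L^2$, is $C^1$ in $(t,z)$. Let $\dot{\mathfrak L}$ be its $t$-derivative at $t=0$. Applying \eqref{coker} to $(\zeta_t,\xi_t)$ gives, for any adjoint solution $\mathbf y$,
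\[
0=t\big(\mathcal N_{\mathbf y}(\dot{\mathfrak L}(\zeta,\xi))+o(1)\big)+(z_t-z)\big([\bx,\mathbf y]+o(1)\big).
\]
The choice $\mathbf y=\bx$ and Lemma \ref{krein} show that $z_t-z=O(t)$. The choice $\mathbf y=\bx^*$ then gives
\begin{equation}\label{firstvar}
\mathcal N_{\bx^*}\big(\dot{\mathfrak L}(\zeta,\xi)\big)=0 .
\end{equation}

Take $\beta\in C_c^\infty(J)$ with $\beta=1$ on $J'$, and split the first integral in $\mathcal N_{\bx^*}$ using $\beta$ and $1-\beta$. Since $r_1=0$ at $t=0$, the $t$-derivative of \eqref{curl} shows that the part with $\beta$ equals
\[
\iint\beta\,\overline{\zeta^*}\big((\dot{\mathcal A}\zeta)_p-(\dot{\mathcal B}\zeta)_x\big)\dd x\dd p .
\]
After this substitution $\dot B$ no longer appears explicitly, and \eqref{firstvar} reads $\mu(\dot h)=0$ for a bounded linear functional $\mu$ on $C^{5,1/2}$.

For $\dot h$ supported in $\T\times J'$, integration by parts shows that $-\mu(\dot h)$ is the variation, with $\zeta$ and $\zeta^*$ fixed, of the integral of
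\[
U^{-1}\Big[q^2D\alpha\,\overline{D\alpha^*}+US\big(Dn\,\overline{D\alpha^*}+D\alpha\,\overline{Dn^*}\big)+Dn\,\overline{Dn^*}\Big]+iz(US)_x\big(\alpha\overline{n^*}-n\overline{\alpha^*}\big).
\]
Here $\dot S=\dot h_x$ and $\dot U=-U^2\dot h_p$. Thus $\mu(\dot h)=\iint(\mu_1\dot h_x+\mu_2\dot h_p)$, where, by \eqref{alpha}, $\mu_1$ and $\mu_2$ are smooth functions of $(Y,Z,Z^*,b)$ evaluated at $b=B(p)$. Using $U\alpha_x=D\alpha+iz\alpha$, we find
\begin{equation}\label{mu2}
\mu_2=q^2\Big[3D\alpha\,\overline{D\alpha^*}+iz\big(\alpha\overline{D\alpha^*}-\overline{\alpha^*}D\alpha\big)\Big]+\cdots,
\end{equation}
where each omitted term involves at most one of $\alpha$ and $\alpha^*$, and does so linearly. As $\dot h$ is even, we may replace $\mu_1$ by its odd part and $\mu_2$ by its even part.

\emph{Step 2: an identity along the trajectory.} For even $F\in C_c^\infty(\T\times J')$, let $\mathcal S^{-1}F$ be the solution with the homogeneous linearized boundary conditions. Define an even distribution $w$ by $w(F)=\mu(\mathcal S^{-1}F)$. Let $u$ solve $\mathcal Su=F$ with zero Dirichlet data, and let $\beta_1\in C_c^\infty(J')$ equal $1$ near the support of $F$. Then
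\[
\mathcal S^{-1}F=\beta_1u-\mathcal S^{-1}[\mathcal S,\beta_1]u .
\]
Interior estimates bound the last term in $C^{5,1/2}$ by a multiple of $\|F\|_{H^{-1}}$, so $w\in H^1_{\mathrm{loc}}$. Moreover $\mathcal Sw=-\partial_x\mu_1-\partial_p\mu_2$, and elliptic regularity gives $w\in C^2(J';C^\infty(\T))$.

With $w^\sharp:=q^2Uw_p-SU^2w_x+\mu_2$, this equation becomes
\[
w_p=\frac{w^\sharp+SU^2w_x-\mu_2}{q^2U},\qquad w^\sharp_p=-\big(Uw_x-SU^2w_p+\mu_1\big)_x .
\]
So $X=(Y,Z,Z^*,w,w^\sharp)$ solves a system of the type in Lemma \ref{rough}. Step 1 says that $w(\dot B')=0$ for all $\dot B$, that is, $\int_\T w_p\dd x=0$. Thus
\[
\Theta(X,b):=\int_\T\frac{w^\sharp+SU^2w_x-\mu_2}{q^2U}\dd x
\]
vanishes on $J'$ when $b=B(p)$. By Lemma \ref{rough} it vanishes for all $b$.

\emph{Step 3: the leading pole.} Fix $j\ge1$, let $b\to b_j(Y)$, and put $\delta=j\omega-z$. Let $\varkappa>0$ be the mean of $q^{-2}$ with respect to $\theta$. By \eqref{alpha},
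\[
\gamma=\frac{\Phi_j(Y,Z)}{i\delta T}e^{ij\theta}+O(1),\qquad D\alpha=-q^{-2}\gamma+O(1),\qquad\alpha=-\frac{\varkappa\gamma}{i\delta}+O(\delta^{-1}),
\]
and likewise for the starred quantities. Inserting this in \eqref{mu2}, we obtain
\[
\Theta(X,b)=-\frac{2z\varkappa^2}{T\delta^3}\,\Phi_j(Y,Z)\overline{\Phi_j(Y,Z^*)}+O(\delta^{-2}).
\]
Since $J'$ was arbitrary, $\Phi_j(Y,Z)\overline{\Phi_j(Y,Z^*)}=0$ on $J$.

\emph{Step 4: the Cauchy data on the lid.} If the lid is a critical layer, choose $j$ with $p_j=1$. Otherwise take $j=1$. By Step 3, one of the two factors vanishes on a sequence of open intervals that accumulate at $p=1$. We mark the corresponding solution, $\bx$ or $\bx^*$, with a tilde, and apply Remark \ref{words} to $\Phi_j$.

On functions that are complex linear in $v$, the three coefficients in \eqref{expansion} act as $\mathsf H+\mathsf T^2$, $2iz\mathsf T$, and $3\mathsf Q-3z^2$. They preserve this class of functions. So $\Phi_j$ is flat at the lid for $\mathsf H,\mathsf Q,\mathsf T$. Lemmas \ref{reg} and \ref{flat}\,a) give $\tilde\varpi=0$ there, that is,
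\begin{equation}\label{lid}
D\big(U^2(\tilde\phi_p+U_p\tilde n)\big)=0\qquad\text{on }p=1 .
\end{equation}

If the lid is not critical, then $\tilde\zeta=0$ and $D$ is invertible on it, so $\tilde\phi_p=0$. If it is critical, then $\tilde\zeta(\cdot,1)=Ce^{ij\theta}$ with $C=\tilde\phi_j'(1)/(ij\omega'(1))$. By Remark \ref{words} and \eqref{Vinf},
\[
0=V_\infty\Phi_j=-\int_\T e^{-ij\theta}\tilde n_{xxx}\dd x=C\int_\T|\partial_x^2e^{ij\theta}|^2\dd x .
\]
Hence $C=0$ and $\tilde n=0$, and \eqref{lid} gives $\tilde\phi_p=C'U^{-2}e^{ij\theta}$. Since $\tilde\phi_j'(1)=0$, we again find $\tilde\phi_p=0$ on the lid.

Now apply Lemma \ref{adjoint}\,b). As $\phi\not\equiv0$, the marked solution must be $\bx^*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{noreal}]
Since the wave is sheared, there are at least $cz$ critical layers in $(\frac12,1)$. For each of them choose a solution $\bx^{(m)}$ of \eqref{adj}. By Lemma \ref{krein} we may add a multiple of $\bx$ so that $[\bx,\bx^{(m)}]=0$. Lemma \ref{vanish} then gives
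\[
a_z(\bx^{(m)},\bx^{(m)})=e_m(\bx^{(m)})=0 .
\]
By \eqref{plemelj} and $B''<0$, it follows that $e_{m'}(\bx^{(m)})=0$ for every $m'$. So $a_z$ vanishes identically on the span $\mathscr V$ of the $\bx^{(m)}$. The $e_m$ are linearly independent, so $\dim\mathscr V\ge cz$.

For large $z$ we can therefore find $\bx^*\in\mathscr V$ with $\|\bx^*\|_{(z)}=1$ such that $\xi^*$ has no Fourier modes of order at most $z^{3/4}$ with respect to arclength. Then $z\|\xi^*\|_{1/2}+\|\xi^*\|_{3/2}\lesssim z^{-1/8}$. Consequently, as $z\to\infty$,
\[
\|HD_1\xi^*\|_{H^1}=o(1),\qquad\langle A_z\xi^*,\xi^*\rangle=\sigma\|\xi^*_{ss}\|_{L^2}^2+o(1).
\]
Let $\beta(p)$ be a fixed cutoff that equals $1$ near $0$ and vanishes for $p\ge\frac12$. The element $\mathbf y=(\xi^*,(\beta-1)HD_1\xi^*)$ has stream function $\beta HD_1\xi^*$, which vanishes at all the sources. Hence
\[
0=a_z(\mathbf y,\bx^*)=\sigma\|\xi^*_{ss}\|_{L^2}^2+o(1),\qquad
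0=a_z(\bx^*,\bx^*)=\sigma\|\xi^*_{ss}\|_{L^2}^2-\|\nabla f^*\|_{L^2}^2+o(1).
\]
Thus $\|\bx^*\|_{(z)}=o(1)$, which is a contradiction.
\end{proof}

\subsection{Proof of generic instability}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathscr G$ be the set of $B\in C^k$ with $B''<0$ for which the first assertion of the theorem holds. Suppose first that $k$ is finite. For $B$ as in Proposition \ref{noreal}, every sheared wave of minimal period $2\pi$ has the required eigenvalues. Indeed, all but finitely many of the $z_j$ from Proposition \ref{count} are non-real, and Lemma \ref{null} applies to them. A wave of minimal period $2\pi/N$ is reduced to this case by a dilation, which changes the fixed parameters and multiplies $B$ by a constant. Intersecting over $N$ shows that $\mathscr G$ is residual.

Next, let $\mathscr W_N(B)$ be the set of waves with $\|h\|_{C^{6,1/2}}\le N$ for which $\min h_p$, $\min\eta$, $\min|T'|$, and $\max|h_x|$ are at least $1/N$. Let $\mathscr O_N$ be the set of $B\in C^{10}$ with $B''<0$ such that each wave in $\mathscr W_N(B)$ has an unstable eigenvalue with $\re z>N$. By Lemma \ref{reg}, $\mathscr G=C^k\cap\bigcap_N\mathscr O_N$.

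In the upper half-plane, $a_z$ is a holomorphic Fredholm family that is invertible for large $\im z$, and it depends continuously on $(h,B)\in C^{5,1/2}\times C^{10}$. By Theorem \ref{GS}, unstable eigenvalues persist under perturbation. The map $\mathscr W_N$ has a closed graph and takes values in a compact subset of $C^{5,1/2}$, so $\mathscr O_N$ is open in $C^{10}$.

By the first paragraph, $\mathscr O_N\cap C^k$ is dense in $\{B\in C^k:B''<0\}$ for every finite $k$. Being open, $\mathscr O_N$ therefore also contains a dense subset of $\{B\in C^\infty:B''<0\}$. Baire's theorem shows that $\mathscr G$ is a dense $G_\delta$ for all $10\le k\le\infty$. The last assertion follows from Lemma \ref{shear}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{irrot}]
For $t>0$ the function $B+t(3p-p^2)$ has positive first and negative second derivative. So $B$ is a $C^\infty$ limit of functions $B_i\in\mathscr G$ with $B_i'>0$. The implicit function theorem gives waves for $B_i$ that converge to the given one, and the convergence is in $C^\infty$ by the Schauder estimates. These waves are non-laminar for large $i$, and Theorem \ref{main} applies.
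\end{proof}

\begin{remark}
Along a bifurcation curve, such as those of \cite{Le}, the vorticity function $B'$ is fixed and $B(0)$ varies. By the Kuratowski--Ulam theorem, for a generic $B'$ with $B''<0$ we have $B\in\mathscr G$ for a dense set of values of $B(0)$. Consider a continuous curve of sheared non-laminar waves with such a vorticity function, and suppose that $B(0)$ is not constant on any arc. Since instability is an open condition, the unstable waves form an open dense subset of the curve. Near a laminar flow, the waves are sheared as soon as the vorticity does not vanish.
\end{remark}

\renewcommand{\thetheorem}{A.\arabic{theorem}}
\subsection*{Appendix}

A \emph{characteristic value} of an operator family is a point at which it is not invertible.

\begin{theorem}[Gohberg and Sigal \cite{GS}]\label{GS}
Let $F(z)$ be a family of Fredholm operators that is continuous on a closed rectangle, holomorphic in its interior, and invertible on its boundary. Then $F$ has finitely many characteristic values in the rectangle, each of finite positive multiplicity. Their total multiplicity is unchanged under uniformly small perturbations of $F$ within this class.
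\end{theorem}

\begin{theorem}[Smale \cite{Smale}]\label{SS}
The regular values of a smooth Fredholm map from a separable metrizable Banach manifold to a Banach space form a residual set.
\end{theorem}

\begin{theorem}[Fort \cite{Fort}]\label{Fort}
Let $\mathcal K$ be a set-valued map with closed graph from a complete metric space to a compact metric space. Then $\mathcal K$ is lower semicontinuous at a residual set of points.
\end{theorem}

\begin{theorem}[Carleman estimate {\cite[Chapter VIII]{Hormander}}]\label{Carl}
Let $\mathcal O$ be a bounded open subset of $\T\times\mathbb R$, and let $\psi\in C^4(\overline{\mathcal O})$ have no critical points. If $\Psi=e^{c\psi}$ with $c$ large, then there is $C$ such that, for all large $\lambda$ and all $u\in H^2$ with compact support in $\mathcal O$,
\[
\lambda\int e^{2\lambda\Psi}\big(|\nabla u|^2+\lambda^2|u|^2\big)\le C\int e^{2\lambda\Psi}|\Delta u|^2 .
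\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AHS} S.~Agmon, I.~Herbst, and E.~Skibsted. Perturbation of embedded eigenvalues in the generalized $N$-body problem. {\em Comm. Math. Phys.}, 122:411--438, 1989.

\bibitem{Arnold} V.~I. Arnold. Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid. {\em Dokl. Akad. Nauk SSSR}, 162:975--978, 1965.

\bibitem{BCMV} M.~Berti, L.~Corsi, A.~Maspero, and P.~Ventura. Infinitely many isolas of modulational instability for Stokes waves. arXiv:2405.05854, 2024.

\bibitem{BM} T.~J. Bridges and A.~Mielke. A proof of the Benjamin--Feir instability. {\em Arch. Rational Mech. Anal.}, 133:145--198, 1995.

\bibitem{BSW} O.~B\"uhler, J.~Shatah, and S.~Walsh. Steady water waves in the presence of wind. {\em SIAM J. Math. Anal.}, 45:2182--2227, 2013.

\bibitem{BSWZ} O.~B\"uhler, J.~Shatah, S.~Walsh, and C.~Zeng. On the wind generation of water waves. {\em Arch. Ration. Mech. Anal.}, 222:827--878, 2016.

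\bibitem{CH} M.~Cadiot and S.~V. Haziot. Spectral and Hadamard instability of periodic gravity waves with constant vorticity. arXiv:2612.39198, 2026.

\bibitem{CE} A.~Constantin and J.~Escher. Analyticity of periodic traveling free surface water waves with vorticity. {\em Ann. of Math. (2)}, 173:559--568, 2011.

\bibitem{CS} A.~Constantin and W.~Strauss. Stability properties of steady water waves with vorticity. {\em Comm. Pure Appl. Math.}, 60:911--950, 2007.

\bibitem{Coron} J.-M. Coron. {\em Control and Nonlinearity}. American Mathematical Society, Providence, 2007.

\bibitem{FS} A.~L. Fabrikant and Yu.~A. Stepanyants. {\em Propagation of Waves in Shear Flows}. World Scientific, Singapore, 1998.

\bibitem{Fort} M.~K. Fort, Jr. Points of continuity of semi-continuous functions. {\em Publ. Math. Debrecen}, 2:100--102, 1951.

\bibitem{FR} E.~Frieman and M.~Rotenberg. On hydromagnetic stability of stationary equilibria. {\em Rev. Mod. Phys.}, 32:898--902, 1960.

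\bibitem{GS} I.~C. Gohberg and E.~I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. {\em Math. USSR-Sb.}, 13:603--625, 1971.

\bibitem{Hormander} L.~H\"ormander. {\em Linear Partial Differential Operators}. Springer-Verlag, Berlin, 1963.

\bibitem{HHY} T.-Y. Hsiao, V.~M. Hur, and Z.~Yang. Unstable Stokes waves in constant vorticity flows of finite depth. arXiv:2611.04509, 2026.

\bibitem{HL} V.~M. Hur and Z.~Lin. Unstable surface waves in running water. {\em Comm. Math. Phys.}, 282:733--796, 2008.

\bibitem{HY} V.~M. Hur and Z.~Yang. Stable and unstable capillary-gravity waves. arXiv:2311.01368, 2023.

\bibitem{Le} H.~Le. Elliptic equations with transmission and Wentzell boundary conditions and an application to steady water waves in the presence of wind. {\em Discrete Contin. Dyn. Syst.}, 38:3357--3385, 2018.

\bibitem{Lin} Z.~Lin. Some stability and instability criteria for ideal plane flows. {\em Comm. Math. Phys.}, 246:87--112, 2004.

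\bibitem{Liu} X.~Liu. Instability and spectrum of the linearized two-phase fluids interface problem at shear flows. arXiv:2208.11159, 2022.

\bibitem{LiuZeng} X.~Liu and C.~Zeng. Capillary gravity water waves linearized at monotone shear flows: eigenvalues and inviscid damping. arXiv:2110.12604, 2021.

\bibitem{Miles} J.~W. Miles. On the generation of surface waves by shear flows. {\em J. Fluid Mech.}, 3:185--204, 1957.

\bibitem{NS} H.~Q. Nguyen and W.~A. Strauss. Proof of modulational instability of Stokes waves in deep water. {\em Comm. Pure Appl. Math.}, 76:1035--1084, 2023.

\bibitem{Radford} D.~E. Radford. A natural ring basis for the shuffle algebra and an application to group schemes. {\em J. Algebra}, 58:432--454, 1979.

\bibitem{RSY} L.~M. Rodrigues, C.~Sun, and Z.~Yang. Spectral instability of finite-depth Stokes waves of arbitrary amplitude. arXiv:2612.24996, 2026.

\bibitem{Smale} S.~Smale. An infinite dimensional version of Sard's theorem. {\em Amer. J. Math.}, 87:861--866, 1965.

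\bibitem{Sontag} E.~D. Sontag. Universal nonsingular controls. {\em Systems Control Lett.}, 19:221--224, 1992.

\bibitem{SW} C.~Sun and E.~Wahl\'en. On the spectral stability of periodic capillary-gravity waves. arXiv:2509.17534, 2025.

\bibitem{Ursell} F.~Ursell. Mass transport in gravity waves. {\em Proc. Cambridge Philos. Soc.}, 49:145--150, 1953.

\bibitem{Wahlen} E.~Wahl\'en. Steady periodic capillary-gravity waves with vorticity. {\em SIAM J. Math. Anal.}, 38:921--943, 2006.

\bibitem{WW} E.~Wahl\'en and J.~Weber. Global bifurcation of capillary-gravity water waves with overhanging profiles and arbitrary vorticity. arXiv:2109.06070, 2021.

\bibitem{Walsh} S.~Walsh. Steady stratified periodic gravity waves with surface tension II: global bifurcation. {\em Discrete Contin. Dyn. Syst.}, 34:3287--3315, 2014.

\end{thebibliography}

\end{document}
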